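\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\NA}{NA}

\begin{document}

\title[Proximinal subspaces of infinite dimension]{A Banach space without proximinal subspaces of infinite dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subspace $Y$ of a Banach space $X$ is proximinal if every point of $X$ has a nearest point in $Y$. Finite dimensional subspaces and kernels of norm attaining functionals always are. We construct an equivalent norm on $c_0$, real or complex, for which there are no other proper proximinal subspaces. For finite codimension this is C. J. Read's solution of a problem posed by I. Singer in 1974. Our result settles the remaining case of infinite codimension.

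The same property holds in every closed subspace of the renormed space, and the construction applies to all separable polyhedral spaces. It is impossible in separable spaces that contain a boundedly complete basic sequence.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

In his 1974 lectures on best approximation, Ivan Singer asked whether every Banach space has a proximinal subspace of codimension $2$ (\cite[Problem 2.1]{Singer}). His question is the first case of the following one.

\begin{question}[Singer's problem in arbitrary codimension]\label{Q}\mbox{}\newline
Does every infinite dimensional Banach space have a proximinal subspace $Y$ with $\dim Y=\infty$ and $2\le \codim Y\le\infty$?
\end{question}

Given a closed subspace $Y$ of a Banach space $X$, we let $D(Y)$ be the set of those $a\in X$ for which some $y\in Y$ satisfies $\|a-y\|=\dist(a,Y)$. The subspace $Y$ is {\em proximinal} if $D(Y)=X$. Two kinds of proper proximinal subspaces are present in every Banach space: the finite dimensional ones, by compactness, and the kernels of norm attaining functionals, by the Hahn--Banach theorem. Let us call a subspace {\em trivial} if it has finite dimension or codimension at most one. Question \ref{Q} then reads:
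\medskip
\begin{center}
{\em Can all the proximinal subspaces of an infinite dimensional space be trivial?}
\end{center}
\medskip

The case of finite codimension is well understood. C. J. Read \cite{Read} renormed $c_0$ so that no subspace of finite codimension $n\geq2$ is proximinal. M. Rmoutil \cite{Rmoutil} proved that the set $\N\!\mathrm{A}$ of norm attaining functionals on Read's space contains no two dimensional subspace, which answered a question of G. Godefroy \cite{Godefroy}. V. Kadets, G. L\'opez, M. Mart\'in and D. Werner \cite{KLMW} obtained norms with this property on every separable space containing $c_0$, and on $\ell_\infty$. More recently, M. Mart\'in \cite{Martin} found a real space $X$ such that, whenever $Y$ has codimension $2$, at most four unit vectors of $X/Y$ have a representative of norm one.

These works concern subspaces of finite codimension. Such a subspace can be proximinal only if every functional vanishing on it attains its norm, so it is enough to make the norm attaining functionals scarce. In infinite codimension this link is lost, as the subspace $\{x\in c_0: x(2k)=0 \text{ for all } k\}$ of $c_0$ shows. In fact the spaces $\ell_\infty$ and $C[0,1]$ have proximinal subspaces of infinite dimension and codimension under every equivalent norm, those of \cite{KLMW} included, because they contain $\ell_2$. Singer's printed problem does not cover this case, and we know of no answer to it in the literature.

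The paper is organized in the following way. Section 2 describes a large class of spaces in which Question \ref{Q} has a positive answer. Section 3 introduces a new norm and computes some of its derivatives, and Section 4 uses it to answer Question \ref{Q} in the negative. Section 5 collects some consequences. More precisely, we prove the following.

\begin{itemize}
\item[$i.-)$] A separable space containing a boundedly complete basic sequence has a proximinal subspace of infinite dimension and codimension (Proposition \ref{positive}).

\item[$ii.-)$] Let $X$ be $c_0$ or, more generally, any infinite dimensional closed subspace of $\ell_\infty$ whose elements attain their supremum norm. Then $X$ has an equivalent norm such that the proximinal subspaces of $X$, and of every closed subspace of $X$, are all trivial (Corollary \ref{answer}).

\item[$iii.-)$] For this norm and every infinite dimensional closed subspace $Y$, each continuous path in $D(Y)\setminus Y$ stays in a one dimensional extension of $Y$ (Theorem \ref{main}).

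\item[$iv.-)$] A separable real $L_1$-predual of infinite dimension can be renormed to have only trivial proximinal subspaces if and only if its dual is separable (Theorem \ref{predual}).
\end{itemize}

Our main tool is borrowed from the work of D. Cariello and J. B. Seoane-Sep\'ulveda on the Aron--Gurariy problem. Inside an arbitrary infinite dimensional subspace of $\ell_p$ they select vectors that vanish on longer and longer initial segments and are concentrated on successive blocks (\cite[Lemma 3.1]{CS}). We run this gliding hump in $Y$, for a weighted $\ell_1$ norm. The vectors so obtained are directions in which the main part of our norm is constant, so the derivative of the remaining small part has to vanish along them at every point orthogonal to $Y$. That derivative is built to oscillate, and a dominant term argument similar to the one in \cite[Proposition 2.1]{CS} shows that it cannot vanish along a whole path. The idea of perturbing the norm of $c_0$ by a rapidly convergent series of seminorms is Read's; the seminorms themselves are different from his.

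The scalar field $\K$ is $\mathbb{R}$ or $\mathbb{C}$ unless we say otherwise. We write $x(k)$ for the $k$-th coordinate of a sequence $x$, and $|\cdot|_\infty$, $|\cdot|_2$ for the norms of $\ell_\infty$ and $\ell_2$. The inner product $\langle\cdot,\cdot\rangle$ of $\ell_2$ is linear in the first variable. The closed linear span of $v_1,v_2,\ldots$ is $[v_1,v_2,\ldots]$, and $S_1(W)$ is the unit sphere of $W$. We write $x\perp Y$ if $\|x+y\|\ge\|x\|$ for every $y\in Y$. Thus $y\in Y$ is a nearest point to $a$ exactly when $a-y\perp Y$. Finally, if $g$ is a real convex function, $g'(x;w)=\lim_{t\downarrow0}\,(g(x+tw)-g(x))/t$.

\section{Boundedly complete basic sequences give proximinal subspaces}

Reflexive subspaces are always proximinal. In separable spaces a weaker hypothesis is enough, and it shows where a counterexample to Question \ref{Q} must be sought. The proof is a standard combination of Mazur's selection of a basic sequence with a compactness argument.

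\begin{proposition}\label{positive}
Let $X$ be a separable Banach space containing a boundedly complete basic sequence. Then $X$ has a proximinal subspace of infinite dimension and codimension.
\end{proposition}

\begin{proof}
Let $(b_n)_{n\in\N}$ be such a sequence, with basis constant $K$. Choose $(g_m)_{m\in\N}\subset S_1(X^*)$ with $\|x\|=\sup_m|g_m(x)|$ for every $x\in X$. Any $j$ vectors that are linearly independent have a nonzero combination annihilated by $g_1,\ldots,g_{j-1}$. Hence there is a normalized block sequence $(v_j)_{j\in\N}$ of $(b_{2n})_{n\in\N}$ such that $g_m(v_j)=0$ for $m<j$. It is boundedly complete, its basis constant is at most $K$, and $Y=[v_1,v_2,\ldots]$ has infinite dimension and codimension.

Fix $a\in X$ and take $y_n=\sum_j c_{n,j}v_j\in Y$ with $\|a-y_n\|\to\dist(a,Y)$. Passing to a subsequence, we may assume that $c_j=\lim_n c_{n,j}$ exists for each $j$. The partial sums of $\sum_jc_jv_j$ are bounded by $K\sup_n\|y_n\|$, so this series converges to some $y\in Y$. For every $m$,
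$$g_m(y_n)=\sum_{j\le m}c_{n,j}\,g_m(v_j)\longrightarrow\sum_{j\le m}c_j\,g_m(v_j)=g_m(y).$$
Therefore $|g_m(a-y)|\le\dist(a,Y)$ for every $m$, and $y$ is a nearest point to $a$.
\end{proof}

The hypothesis is invariant under isomorphisms, so we obtain the following.

\begin{corollary}\label{ell1}
If a separable Banach space contains $\ell_p$ for some $p\in[1,\infty[$, then Question \ref{Q} has a positive answer for each of its equivalent norms.
\end{corollary}

\section{An equivalent norm on $c_0$ and on other subspaces of $\ell_\infty$}

In this section and the next, $0<\epsilon\le 1$ is fixed and $X$ is an infinite dimensional closed subspace of $\ell_\infty$ such that
\begin{equation}\label{attain}
\text{for every } x\in X \text{ there is } n\in\N \text{ with } |x(n)|=|x|_\infty .
\end{equation}
The basic example is $X=c_0$. We define the new norm in three steps and then prove the lemmas that we need about it.

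First, we strengthen \eqref{attain} by a weighting that is familiar from the theory of polyhedral spaces (see \cite{Fonf}). Let
$$q(x)=\sup_{n\in\N}\,(1+\epsilon2^{-n})\,|x(n)| .$$

Second, define an injective operator $T:X\to\ell_2$ and a norm $\nu$ on $X$ by
$$(Tx)(k)=2^{-8k}x(k),\qquad \nu(x)=\sum_{k=1}^\infty 2^{-7k}|x(k)| .$$
We have $|Tx|_2\le\sum_k2^{-8k}|x(k)|\le|x|_\infty/255$, and
\begin{equation}\label{small}
|Tw|_2\le\sum_{k=1}^\infty2^{-8k}|w(k)|\le2^{-n}\nu(w)\qquad\text{if } w(1)=\cdots=w(n)=0 .
\end{equation}
For $x\neq0$ we put $\widehat x=Tx/|Tx|_2\in S_1(\ell_2)$.

Third, we introduce the oscillating terms. Let $\varphi_k:\K\to\K$ be given by $\varphi_k(0)=0$ and
$$\varphi_k(z)=\frac{z}{|z|}\,\sin(4^k|z|)\qquad(z\ne0).$$
In the real case this is just $\sin(4^kz)$. In both cases $\varphi_k$ is $4^k$-Lipschitz, since its radial derivative $4^k\cos(4^k|z|)$ and its tangential derivative $\sin(4^k|z|)/|z|$ are bounded by $4^k$. Fix a dense sequence $(u_l)_{l\in\N}$ in $S_1(\ell_2)$ and set
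$$\zeta_k(\omega)=\sum_{l=1}^\infty16^{-l}\,\varphi_k(\langle u_l,\omega\rangle)\qquad(\omega\in S_1(\ell_2)).$$
For $\omega,\omega'\in S_1(\ell_2)$ and $|\lambda|=1$,
\begin{equation}\label{zeta}
|\zeta_k(\omega)|\le\tfrac1{15},\qquad|\zeta_k(\omega)-\zeta_k(\omega')|\le4^k|\omega-\omega'|_2,\qquad\zeta_k(\lambda\omega)=\overline\lambda\,\zeta_k(\omega).
\end{equation}
The expression
$$F_k(\omega,x)=\langle Tx,\omega\rangle+2^{-6k}\zeta_k(\omega)\,x(k)$$
is linear in $x$ and satisfies $F_k(\lambda\omega,x)=\overline\lambda F_k(\omega,x)$ for $|\lambda|=1$. Hence
$$p_k(x)=\sup_{\omega\in S_1(\ell_2)}|F_k(\omega,x)|=\sup_{\omega\in S_1(\ell_2)}\re F_k(\omega,x)$$
is a seminorm, and $p_k(x)\le|x|_\infty$. Let $p=\sum_{k=1}^\infty2^{-k}p_k$.

\begin{definition}\label{norm}
For $x\in X$ we define
$$\|x\|=\Big(\big(q(x)+\epsilon p(x)\big)^2+\epsilon^2|Tx|_2^2\Big)^{1/2}.$$
\end{definition}

This is a norm, and $|x|_\infty\le\|x\|\le(1+3\epsilon)|x|_\infty$. Until the end of Section 4, distances and orthogonality in $X$ refer to $\|\cdot\|$. The convexity of $(q+\epsilon p)^2$ and the parallelogram law give
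\begin{equation}\label{convex}
\epsilon^2|T(x-x')|_2^2\le2\|x\|^2+2\|x'\|^2-\|x+x'\|^2\qquad(x,x'\in X).
\end{equation}
In particular, $\|\cdot\|$ is strictly convex.

\begin{lemma}\label{flat}
For every $0\ne x\in X$ there are $m(x)\in\N$ and $\eta>0$ such that $q(x+w)=q(x)$ whenever $w\in X$, $|w|_\infty\le\eta$ and $w(1)=\cdots=w(m(x))=0$.
\end{lemma}

\begin{proof}
By \eqref{attain} we have $q(x)>|x|_\infty$. Choose $m=m(x)$ and $\eta>0$ with
$$(1+\epsilon2^{-m})(|x|_\infty+\eta)<q(x).$$
For $w$ as in the statement, the coordinates $n>m$ contribute at most the left-hand side to $q(x)$ and to $q(x+w)$. So $q(x)$ is attained at some $n\le m$, and on these coordinates $x$ and $x+w$ agree.
\end{proof}

The next lemma says that, in directions with many initial zeros, the derivative of $p$ at $x$ is governed by the functional $\Lambda(\widehat x,\cdot)$, where
$$\Lambda(\omega,w)=\sum_{k=1}^\infty2^{-7k}\zeta_k(\omega)\,w(k)\qquad(\omega\in S_1(\ell_2),\ w\in X).$$

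\begin{lemma}\label{derivative}
Let $0\ne x\in X$ and $M=|x|_\infty/|Tx|_2$. If $w\in X$ and $w(1)=\cdots=w(n)=0$, then
$$p'(x;w)\le\re\Lambda(\widehat x,w)+(1+\sqrt M)\,2^{-n}\nu(w).$$
\end{lemma}

\begin{proof}
Fix $k$. For each $t>0$ choose $\omega_t\in S_1(\ell_2)$ with $\re F_k(\omega_t,x+tw)\ge p_k(x+tw)-t^2$. Since $p_k(x)\geq \re F_k(\omega_t,x)$, we get
\begin{equation}\label{quotient}
\frac{p_k(x+tw)-p_k(x)}{t}\le\re F_k(\omega_t,w)+t\le|Tw|_2+2^{-6k}\re\big(\zeta_k(\omega_t)w(k)\big)+t .
\end{equation}
Let us see that $\omega_t$ is close to $\widehat x$. On the one hand, $\re F_k(\omega_t,x)\ge p_k(x)-t^2-2tp_k(w)$, so that
$$\liminf_{t\downarrow0}\ \re F_k(\omega_t,x)\ge p_k(x)\ge\re F_k(\widehat x,x)\ge|Tx|_2-\tfrac1{15}2^{-6k}|x|_\infty .$$
On the other hand,
$$\re F_k(\omega_t,x)\le|Tx|_2\re\langle\widehat x,\omega_t\rangle+\tfrac1{15}2^{-6k}|x|_\infty .$$
It follows that
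$$\limsup_{t\downarrow0}|\omega_t-\widehat x|_2^2=\limsup_{t\downarrow0}\,2\big(1-\re\langle\widehat x,\omega_t\rangle\big)\le2^{-6k}M .$$
By \eqref{zeta}, $\limsup_{t\downarrow0}|\zeta_k(\omega_t)-\zeta_k(\widehat x)|\le4^k2^{-3k}\sqrt M=2^{-k}\sqrt M$. Letting $t\downarrow0$ in \eqref{quotient}, we obtain
$$p_k'(x;w)\le|Tw|_2+2^{-6k}\re\big(\zeta_k(\widehat x)w(k)\big)+2^{-7k}\sqrt M\,|w(k)| .$$

All the difference quotients in \eqref{quotient} are bounded in modulus by $|w|_\infty$. By dominated convergence, $p'(x;w)=\sum_k2^{-k}p_k'(x;w)$. Hence
$$p'(x;w)\le|Tw|_2+\re\Lambda(\widehat x,w)+\sqrt M\sum_{k=1}^\infty2^{-8k}|w(k)| ,$$
and \eqref{small} finishes the proof.
\end{proof}

Putting the two lemmas together, we obtain a necessary condition for orthogonality.

\begin{lemma}\label{orthogonal}
Let $Y$ be a subspace of $X$ and let $0\neq x\perp Y$. Suppose that $(w_j)_{j\in\N}\subset Y$ satisfies $\nu(w_j)=1$ and $w_j(1)=\cdots=w_j(n_j)=0$, where $n_j\to\infty$. Then
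$$\lim_{j\to\infty}\Lambda(\widehat x,w_j)=0 .$$
\end{lemma}

\begin{proof}
Let $n\ge m(x)$ and let $w\in Y$ vanish on $\{1,\ldots,n\}$. By Lemma \ref{flat}, $q(x+tw)=q(x)$ for small $t$. The function $t\mapsto\frac12\|x+tw\|^2$ has a minimum at $0$, so its right derivative there is nonnegative:
$$\big(q(x)+\epsilon p(x)\big)\,\epsilon\,p'(x;w)+\epsilon^2\re\langle Tx,Tw\rangle\ge0 .$$
As $\epsilon|Tx|_2\le q(x)$, this gives $p'(x;w)\ge-|Tw|_2\ge-2^{-n}\nu(w)$. With $M$ as in Lemma \ref{derivative}, we deduce that
$$\re\Lambda(\widehat x,w)\ge-(2+\sqrt M)\,2^{-n}\nu(w).$$
The same holds for $\lambda w$ whenever $|\lambda|=1$. Therefore $|\Lambda(\widehat x,w)|\le(2+\sqrt M)2^{-n}\nu(w)$, and we apply this to $w=w_j$ for large $j$.
\end{proof}

\section{$Y$ is not proximinal for $\dim Y=\infty$ and $\codim Y\ge2$}

We now show that the condition of Lemma \ref{orthogonal} cannot hold along a path that changes direction. We start with the gliding hump, in the form that we need.

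\begin{lemma}\label{hump}
Let $Y$ be an infinite dimensional subspace of $X$ and let $n_1\in\N$. There are integers $n_1<n_2<\cdots$ and vectors $(w_j)_{j\in\N}\subset Y$ such that, for every $j$,
\begin{enumerate}
\item $w_j(k)=0$ for $k\le n_j$, and $\nu(w_j)=1$,
\item $\displaystyle\sum_{k=1}^\infty2^{-7k}|\re w_j(k)|\ge\frac12$,
\item $\displaystyle\sum_{k>n_{j+1}}2^{-7k}|w_j(k)|\le2^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $n_j$ has been chosen. The elements of $Y$ that vanish on $\{1,\ldots,n_j\}$ form a subspace of finite codimension in $Y$, so one of them satisfies $\nu(w_j)=1$. If (2) fails, then $\K=\mathbb{C}$ and the imaginary parts satisfy (2); in that case we multiply $w_j$ by $\sqrt{-1}$. Now take $n_{j+1}>n_j$ large enough for (3).
\end{proof}

The following fact about lacunary sines is classical.

\begin{lemma}\label{lacunary}
Let $I\subset\mathbb{R}$ be a compact interval of length at least $\frac{8\pi}{3}4^{-(n+1)}$, and let $\sigma_k\in\{-1,1\}$ for $k>n$. There exists $\tau\in I$ with $\sigma_k\sin(4^k\tau)\ge\frac12$ for every $k>n$.
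\end{lemma}

\begin{proof}
The set $\{\tau:\sigma_k\sin(4^k\tau)\ge\frac12\}$ consists of closed intervals of length $\frac{2\pi}{3}4^{-k}$, repeated with period $2\pi4^{-k}$. Every compact interval of length $\frac{8\pi}34^{-k}$ contains one of them. Since $\frac{2\pi}{3}4^{-k}=\frac{8\pi}34^{-(k+1)}$, we can choose such intervals $I\supset I_{n+1}\supset I_{n+2}\supset\cdots$ and take $\tau$ in their intersection.
\end{proof}

\begin{proposition}\label{rigid}
Let $Y$ be an infinite dimensional subspace of $X$. Let $(x_t)_{t\in[0,1]}$ be nonzero vectors of $X$ such that $x_t\perp Y$ for every $t$, and such that $t\mapsto Tx_t$ is continuous. Then $x_t\in\K x_0$ for every $t$.
\end{proposition}

\begin{proof}
Put $\omega_t=\widehat{x_t}$ and $z_l(t)=\langle u_l,\omega_t\rangle$; these are continuous functions of $t$. Suppose that $x_s\notin\K x_0$ for some $s$. As $T$ is injective, $|\langle\omega_0,\omega_s\rangle|<1$. Hence $|z_l(0)|\ne|z_l(s)|$ when $u_l$ is close enough to $\omega_0$. Let $i$ be the least index for which $|z_i|$ is not constant on $[0,1]$.

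The set where $|z_i|$ attains its maximum is a nonempty proper closed subset of $[0,1]$. Let $t_0$ be one of its boundary points relative to $[0,1]$. Then $z_i(t_0)\ne0$, and $|z_i|$ is not constant on any neighbourhood of $t_0$. For $l\le i$, let $\lambda_l=z_l(t_0)/|z_l(t_0)|$ if $z_l(t_0)\ne0$. If $z_l(t_0)=0$, then $l<i$ and $z_l$ is identically zero; in this case let $\lambda_l=1$. By continuity of $z_l/|z_l|$, there is a compact interval $J$, which is a neighbourhood of $t_0$ in $[0,1]$, such that
\begin{equation}\label{phase}
\big|\varphi_k(z_l(t))-\lambda_l\sin(4^k|z_l(t)|)\big|\le16^{-i}\qquad(t\in J,\ l\le i,\ k\in\N).
\end{equation}
The set $I=\{|z_i(t)|:t\in J\}$ is a compact interval of positive length. Choose $n_1$ so that this length is at least $\frac{8\pi}{3}4^{-(n_1+1)}$, and let $(n_j)_{j\in\N}$ and $(w_j)_{j\in\N}$ be given by Lemma \ref{hump}.

For $n_j<k\le n_{j+1}$, choose $\sigma_k\in\{-1,1\}$ with $\sigma_k\re w_j(k)=|\re w_j(k)|$. Apply Lemma \ref{lacunary} to $(\sigma_k)_{k>n_1}$ and to $(-\sigma_k)_{k>n_1}$. We obtain $t_+,t_-\in J$ such that the numbers
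$$\Delta_k=\sin(4^k|z_i(t_+)|)-\sin(4^k|z_i(t_-)|)$$
satisfy $1\le\sigma_k\Delta_k\le2$ for every $k>n_1$. By Lemma \ref{hump}, for every $j$,
\begin{align}
\Big|\sum_{k}2^{-7k}\Delta_kw_j(k)\Big|&\ge\sum_{k}2^{-7k}\Delta_k\re w_j(k)\notag\\
&\ge\sum_{n_j<k\le n_{j+1}}2^{-7k}|\re w_j(k)|-2\cdot2^{-j}\ \ge\ \frac12-3\cdot2^{-j}.\label{big}
\end{align}

Next we compare $\zeta_k(\omega_{t_+})$ and $\zeta_k(\omega_{t_-})$ term by term. For $l<i$ we have $|z_l(t_+)|=|z_l(t_-)|$, so the sines in \eqref{phase} cancel. For $l=i$ their difference is $\Delta_k$. For $l>i$ we only use $|\varphi_k|\le1$. Thus
$$\zeta_k(\omega_{t_+})-\zeta_k(\omega_{t_-})=16^{-i}\lambda_i\Delta_k+\theta_k,$$
where
$$|\theta_k|\le2\cdot16^{-i}\sum_{l\le i}16^{-l}+2\sum_{l>i}16^{-l}\le\frac4{15}\,16^{-i}.$$
Multiply by $2^{-7k}w_j(k)$ and sum over $k$. From \eqref{big} and $\nu(w_j)=1$ we get
$$\big|\Lambda(\omega_{t_+},w_j)-\Lambda(\omega_{t_-},w_j)\big|\ge16^{-i}\Big(\frac12-3\cdot2^{-j}-\frac4{15}\Big).$$
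The right-hand side tends to $\frac{7}{30}16^{-i}$ as $j\to\infty$. The left-hand side tends to $0$, by Lemma \ref{orthogonal} applied to $x_{t_+}$ and to $x_{t_-}$. This is a contradiction.
\end{proof}

It remains to check that nearest points provide the continuity required in Proposition \ref{rigid}. We do not claim that they depend continuously on the point in the norm of $X$.

\begin{lemma}\label{continuity}
Let $Y$ be a closed subspace of $X$. Every $a\in D(Y)$ has a unique nearest point $Pa\in Y$, and the map $a\mapsto T(a-Pa)$ is continuous from $D(Y)$ to $\ell_2$.
\end{lemma}

\begin{proof}
Uniqueness follows from strict convexity. Let $a,a'\in D(Y)$, and put $d=\dist(a,Y)$ and $\delta=\|a-a'\|$. The vectors $x=a-Pa$ and $x'=a-Pa'$ belong to $a+Y$. They satisfy
$$\|x\|=d,\qquad\|x'\|\le\dist(a',Y)+\delta\le d+2\delta,\qquad\|x+x'\|\ge2d .$$
By \eqref{convex}, $\epsilon^2|T(x-x')|_2^2\le8\delta(d+\delta)$. Since $x'-(a'-Pa')=a-a'$, we conclude that
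$$|T(a-Pa)-T(a'-Pa')|_2\le\epsilon^{-1}\sqrt{8\delta(d+\delta)}+\delta .\qedhere$$
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $X$ be a closed subspace of $\ell_\infty$ satisfying \eqref{attain}, with the norm of Definition \ref{norm}, and let $Y$ be an infinite dimensional closed subspace of $X$. If $(a_t)_{t\in[0,1]}$ is a continuous path in $D(Y)\setminus Y$, then $a_t\in Y+\K a_0$ for every $t$.
\end{theorem}

\begin{proof}
The vectors $x_t=a_t-Pa_t$ are nonzero and orthogonal to $Y$. By Lemma \ref{continuity}, $t\mapsto Tx_t$ is continuous. Proposition \ref{rigid} gives $x_t\in\K x_0$, and so $a_t\in Y+\K a_0$.
\end{proof}

\begin{corollary}\label{answer}
Let $X$ be as in Theorem \ref{main}, for instance $X=(c_0,\|\cdot\|)$, and let $Z$ be a closed subspace of $X$. A proper closed subspace $Y$ of $Z$ is proximinal in $Z$ if and only if it is finite dimensional or it is the kernel of a norm attaining functional on $Z$. In particular, Question \ref{Q} has a negative answer.
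\end{corollary}

\begin{proof}
In any Banach space, finite dimensional subspaces are proximinal, and the kernel of a nonzero functional is proximinal exactly when the functional attains its norm. Suppose then that $\dim Y=\infty$ and that $a,b\in Z$ are linearly independent modulo $Y$. The segment from $a$ to $b$ misses $Y$ and is not contained in $Y+\K a$. By Theorem \ref{main}, one of its points has no nearest point in $Y$.
\end{proof}

Applying the last argument to subsegments, we see that the points without a nearest point in $Y$ are dense in every such segment.

The finite bound found by Mart\'in in codimension $2$ cannot be extended to infinite codimension. Indeed, by a theorem of Day \cite{Day}, every infinite dimensional real Banach space has a biorthogonal system $(x_n,f_n)_{n\in\N}$ with $\|x_n\|=\|f_n\|=1$. The linearly independent vectors $x_1,x_3,\ldots$ are then all orthogonal to $[x_2,x_4,\ldots]$.

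\section{Norm attaining functionals, polyhedral spaces and $L_1$-preduals}

Proposition \ref{rigid} does not depend on the space in which $Y$ is placed. For this reason Rmoutil's theorem holds for our norm in a hereditary form. We write $\NA(Z)$ for the set of norm attaining functionals on $Z$.

\begin{theorem}\label{NA}
Let $X$ be as in Theorem \ref{main} and let $Z$ be an infinite dimensional closed subspace of $X$. Then $\NA(Z)$ contains no two dimensional subspace.
\end{theorem}

\begin{proof}
Suppose that $W\subset\NA(Z)$ is a two dimensional subspace, and let $Y=\bigcap_{h\in W}\ker h$, which has infinite dimension. For each $h\in S_1(W)$ choose $x_h\in S_1(Z)$ with $h(x_h)=1$. Then $x_h\perp Y$. If $h,h'\in S_1(W)$, we have
$$\|x_h+x_{h'}\|\ge|h(x_h+x_{h'})|\ge2-\|h-h'\|,$$
and \eqref{convex} yields $\epsilon^2|T(x_h-x_{h'})|_2^2\le4\|h-h'\|$. So $h\mapsto Tx_h$ is continuous. As $S_1(W)$ is path connected, Proposition \ref{rigid} shows that all the $x_h$ are multiples of a single vector $x$. But some $h\in S_1(W)$ vanishes at $x$, which contradicts $h(x_h)=1$.
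\end{proof}

Corollary \ref{answer} can also be expressed in terms of operators.

\begin{corollary}
Let $Z$ be as in Theorem \ref{NA}, with closed unit ball $B_Z$, and let $A$ be a bounded operator from $Z$ into a Banach space. If $A(B_Z)$ is closed, then $A$ has rank at most one or its kernel is finite dimensional.
\end{corollary}

\begin{proof}
Let $a\in Z$ with $\dist(a,\ker A)=1$. Then $sAa\in A(B_Z)$ for $0<s<1$, so $Aa=Ax$ for some $x\in B_Z$. The vector $a-x\in\ker A$ is a nearest point to $a$. Thus $\ker A$ is proximinal in $Z$, and Corollary \ref{answer} applies.
\end{proof}

Let us describe the scope of condition \eqref{attain}. A {\em countable boundary} of a Banach space $E$ is a sequence $(f_n)_{n\in\N}$ in the unit ball of $E^*$ such that every $x\in E$ satisfies $|f_n(x)|=\|x\|$ for some $n$. In that case $x\mapsto(f_n(x))_{n\in\N}$ is an isometry onto a subspace of $\ell_\infty$ with property \eqref{attain}. So all the results of Section 4 apply to spaces with a countable boundary, such as $C(K)$ for a countably infinite compact space $K$.

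Recall that a real Banach space is {\em polyhedral} if the unit ball of each of its finite dimensional subspaces is a polytope.

\begin{corollary}
Let $E$ be a real Banach space isomorphic to a separable polyhedral space, for instance $E=c_0$. Every equivalent norm on $E$ can be approximated, uniformly on bounded sets, by norms having only trivial proximinal subspaces.
\end{corollary}

\begin{proof}
We may assume that $\dim E=\infty$. By a theorem of Deville, Fonf and H\'ajek \cite{DFH}, every equivalent norm on $E$ can be approximated, uniformly on bounded sets, by polyhedral norms. By a theorem of Fonf \cite{Fonf}, every separable polyhedral space has a countable boundary. Now apply Corollary \ref{answer} with $\epsilon$ small.
\end{proof}

For spaces whose dual is isometric to an $L_1$ space, and in particular for $C(K)$ spaces, the positive and negative results fit together exactly.

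\begin{theorem}\label{predual}
Let $E$ be an infinite dimensional separable real Banach space whose dual is isometric to an $L_1$ space. Then $E$ has an equivalent norm with only trivial proximinal subspaces if and only if $E^*$ is separable.
\end{theorem}

\begin{proof}
If $E^*$ is separable, it is isometric to $\ell_1$, and its unit ball has countably many extreme points. Every $x\in E$ attains its norm at one of them, so they form a countable boundary, and Corollary \ref{answer} applies. If $E^*$ is not separable, a theorem of Lazar and Lindenstrauss \cite{LL} says that $E$ contains the space of continuous functions on the Cantor set. Hence $E$ contains $\ell_2$, and Corollary \ref{ell1} applies.
\end{proof}

For general separable spaces we have not obtained such a characterization. Our results leave open the case of those spaces that contain no boundedly complete basic sequence and have no equivalent norm with a countable boundary.

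\begin{thebibliography}{99}

\bibitem{CS} D. Cariello and J. B. Seoane-Sep\'ulveda, \emph{Basic sequences and spaceability in $\ell_p$ spaces}, J. Funct. Anal. \textbf{266} (2014), 3797--3814.

\bibitem{Day} M. M. Day, \emph{On the basis problem in normed spaces}, Proc. Amer. Math. Soc. \textbf{13} (1962), 655--658.

\bibitem{DFH} R. Deville, V. Fonf and P. H\'ajek, \emph{Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces}, Israel J. Math. \textbf{105} (1998), 139--154.

\bibitem{Fonf} V. P. Fonf, \emph{Polyhedral Banach spaces}, Math. Notes \textbf{30} (1981), 809--813.

\bibitem{Godefroy} G. Godefroy, \emph{The Banach space $c_0$}, Extracta Math. \textbf{16} (2001), 1--25.

\bibitem{KLMW} V. Kadets, G. L\'opez, M. Mart\'in and D. Werner, \emph{Equivalent norms with an extremely nonlineable set of norm attaining functionals}, J. Inst. Math. Jussieu \textbf{19} (2020), 259--279.

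\bibitem{LL} A. J. Lazar and J. Lindenstrauss, \emph{Banach spaces whose duals are $L_1$ spaces and their representing matrices}, Acta Math. \textbf{126} (1971), 165--193.

\bibitem{Martin} M. Mart\'in, \emph{A Banach space whose set of norm-attaining functionals is algebraically trivial}, J. Funct. Anal. \textbf{288} (2025).

\bibitem{Read} C. J. Read, \emph{Banach spaces with no proximinal subspaces of codimension $2$}, Israel J. Math. \textbf{223} (2018), 493--504.

\bibitem{Rmoutil} M. Rmoutil, \emph{Norm-attaining functionals need not contain $2$-dimensional subspaces}, J. Funct. Anal. \textbf{272} (2017), 918--928.

\bibitem{Singer} I. Singer, \emph{The Theory of Best Approximation and Functional Analysis}, CBMS Regional Conference Series in Applied Mathematics, vol. 13, SIAM, Philadelphia, 1974.

\end{thebibliography}

\end{document}
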